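\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
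\newtheorem{Remark}{Remark}

\title{A sharp stability theorem for $S$-split $p$-Hilbert class field towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field of signature $(r_1,r_2)$ whose $p$-Hilbert class field tower, finite or not, has Galois group $G$. We prove that $G$ is preserved by some nontrivial tame Galois $p$-extension of $K$ if and only if $r_1+r_2$ is at least the number of relations of $G$. Under this condition, any finite set of primes of finite residue degree in the tower can be made to split completely by a base change that preserves $G$ and has the least possible degree. For odd $p$ the base change is cyclic and ramified at a single prime, except in one borderline case where exactly two primes are needed. This sharpens a theorem of Maire and Sankara, and shows that their theorem is false without a hypothesis on the signature.
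\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime number $p$. For a number field $K$ of signature $(r_{K,1},r_{K,2})$, let $L_p(K)$ be its maximal unramified pro-$p$ extension and let $G_K=\Gal(L_p(K)/K)$. For a finite set $S$ of primes, let $L_p^S(K)$ be the largest subextension in which $S$ splits completely and let $G_K^S=\Gal(L_p^S(K)/K)$. We keep the letter $S$ for the primes above $S$ in an extension of~$K$. For a pro-$p$ group $G$ put $h^i_G=\dim H^i(G,\F_p)$. When $G$ is finite, $p^{e_G}$ is its exponent.

Ozaki \cite{O} proved that every finite $p$-group is of the form $G_K$. Effective versions are due to Hajir, Maire and Ramakrishna \cite{HMR} and to Kim \cite{Kim}. One of the tools in \cite{O} and \cite{HMR} is a base change that leaves the tower group unchanged. Let us call a finite extension $F/K$ \emph{stable} if the restriction map $G_F\to G_K$ is an isomorphism.

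Maire and Sankara used stable extensions to control decomposition in the tower. They assume that $G=G_K$ is finite and that
$$r_{K,1}+r_{K,2}\geq h^1_G+h^2_G,$$
which they relax to $r_{K,1}+r_{K,2}\geq h^2_G+1$ when $\zeta_p\notin K$. For every finite $S$ they then construct a tamely ramified extension $F/K$ of degree $p^m$, with $m\leq e_G$, ramified at $m$ primes, such that $L_p(F)=L_p^S(F)$ and $G_F^S\simeq G$ \cite[Theorems 1 and 2.1]{MS}. Their field $F$ is a tower of $m$ stable $\Z/p$-extensions. One is led to ask:

\smallskip
\emph{Which condition on $K$ is really needed, and how many primes have to ramify?}
\smallskip

Our first result weakens the hypothesis, does not assume that the tower is finite, and for odd $p$ replaces the $m$ steps by one cyclic extension. It refers to a class of \emph{exceptional} fields (Definition \ref{def_exc}). An exceptional field contains $\zeta_p$, has odd $h^1_G$, and satisfies $r_{K,1}+r_{K,2}=h^2_G$. In particular, no field covered by \cite{MS} is exceptional.

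\begin{Theorem}\label{thmA}
Let $K$ be a number field, put $G=G_K$, and assume that
$$r_{K,1}+r_{K,2}\geq h^2_G.$$
Let $S$ be a finite set of primes of $K$ whose residue degrees in $L_p(K)/K$ are finite, and let $p^m$ be the least common multiple of these degrees. Then there is a tamely ramified extension $F/K$ of degree $p^m$, unramified at infinity, with the following properties.
\begin{itemize}
\item[$(i)$] $L_p(F)=L_p^S(F)=FL_p(K)$.
\item[$(ii)$] The restriction map $G_F^S\to G$ is an isomorphism.
\item[$(iii)$] If $p$ is odd and $m\geq 1$, then $F/K$ is cyclic. It is ramified at exactly one prime if $K$ is not exceptional, and at exactly two primes otherwise. If $p=2$, then $F/K$ is ramified at no more than $m$ primes.
\item[$(iv)$] The degree is optimal: $p^m$ divides $[F':K]$ for every finite extension $F'/K$ such that $L_p(F')=L_p^S(F')$.
\end{itemize}
\end{Theorem}

\begin{Remark}
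When $G$ is finite, $S$ is arbitrary and $m\leq e_G$. In the exceptional case of $(iii)$, one prime is not enough (\S\ref{sec_exc}). For $p=2$, cyclic base changes meet the Grunwald--Wang obstruction. Three ramified primes still suffice if $S$ contains no prime above $2$, or if one allows the degree $2^{m+1}$ (\S\ref{sec_two}).
\end{Remark}

Our second result says that the new hypothesis is the exact one.

\begin{Theorem}\label{thmB}
Let $K$ be any number field and put $G=G_K$. The following are equivalent.
\begin{itemize}
\item[$(a)$] $r_{K,1}+r_{K,2}\geq h^2_G$.
\item[$(b)$] Some nontrivial tamely ramified Galois $p$-extension of $K$ is stable.
\item[$(c)$] Infinitely many tamely ramified $\Z/p$-extensions of $K$ are stable.
\end{itemize}
If $\zeta_p\notin K$, the words ``tamely ramified'' may be omitted.
\end{Theorem}

For instance, an imaginary quadratic field satisfies these conditions if and only if its $p$-class group is cyclic. Theorem \ref{thmB} also shows that the theorem of Maire and Sankara can fail as soon as $r_{K,1}+r_{K,2}=h^2_G-1$, however $F$ is constructed.

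\begin{Corollary}\label{corC}
Let $p=2$ and $K=\Q(\sqrt{170})$. Then $G=G_K\simeq(\Z/2)^2$, so that $h^2_G=3$ and $e_G=1$. If $S$ contains a prime that does not split completely in $L_2(K)$, then no tamely ramified extension $F/K$ of degree at most $2^{e_G}$ satisfies both $L_2(F)=L_2^S(F)$ and $G_F^S\simeq G$.
\end{Corollary}

On the other hand, if one only prescribes the $S$-split tower, then no hypothesis on the signature is needed once $S$ is large enough.

\begin{Corollary}\label{corD}
Let $K$ be any number field such that $G=G_K$ is finite. Let $S$ be a finite set of primes of $K$, at least $h^1_G+1$ of which split completely in $L_p(K)$, and let $m\leq e_G$ be as in Theorem \ref{thmA}. Then there is a tamely ramified extension $F/K$ of degree $p^m$ such that $L_p^S(F)=FL_p(K)$ and $G_F^S\simeq G$. For odd $p$ it can be taken cyclic and ramified at no more than one prime.
\end{Corollary}

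The stability theorem \cite[Theorem 1]{HMR}, on which \cite{MS} rests, needs $h^1_G$ independent Minkowski units at the top of the tower. We work instead with the space $R$ of universal norms, whose dimension is known exactly. The stability of a cyclic extension turns out to be equivalent to the nondegeneracy of a pairing with $R$, which can be computed in the unramified $\Z/p$-extensions of $K$. Counting dimensions gives the necessary condition. For the converse, we multiply a Frobenius element by elements of the form $\gamma\tau\gamma^{-1}\tau^{-j}$. These change the pairing in a controlled way, but they act trivially on the Kummer extensions of $K$ that govern the existence of $F$ and its behaviour at $S$.

The tools are set up in \S 1, and the four statements above are proved in \S 2. In \S 3 we discuss exceptional fields, the prime $2$, and base changes of degree prime to $p$. The latter remove the hypothesis on the signature for finite towers when $p\in\{2,3\}$, at the cost of a bounded factor in the degree.

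\bigskip
\noindent{\bf Preliminaries}
\smallskip

All fields lie in $\Qb$. A prime is a finite place. Real places stay real in $L_p(K)$, but a tamely ramified extension is allowed to ramify at infinity. Cohomology has coefficients in $\F_p$, we write $H^i(k)$ for $H^i(\Gal(\Qb/k))$, and ${}^\vee$ denotes the dual of an $\F_p$-vector space.

\smallskip
$\bullet$ We fix a number field $K$ and a finite set $\Sigma$ of primes of $K$. Only Corollary \ref{corD} needs $\Sigma\neq\emptyset$. Put $K'=K(\zeta_p)$, and let $\delta=1$ if $\zeta_p\in K$ and $\delta=0$ otherwise. From now on,
$$L=L_p^\Sigma(K),\qquad G=G_K^\Sigma,\qquad X=H^1(G),\qquad d=h^1_G,\qquad u=r_{K,1}+r_{K,2}+\#\Sigma.$$
A \emph{layer} is a finite Galois extension of $K$ contained in $L$. We write $K_\psi$ for the field cut out by $\psi\in X$, and $E$ for the compositum of all the $K_\psi$.

\smallskip
$\bullet$ A finite extension $F/K$ is \emph{$\Sigma$-stable} if $F\cap L=K$ and $L_p^\Sigma(F)=FL$, that is, if $G_F^\Sigma\to G$ is an isomorphism.

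\smallskip
$\bullet$ Let $\Sigma_\infty$ be the union of $\Sigma$ and the archimedean places. In a Galois group, $I_w$ denotes the decomposition group of the place $w$ if $w$ lies above $\Sigma_\infty$, and its inertia group otherwise. An extension is \emph{$\Sigma$-unramified} if all the $I_w$ are trivial.

\smallskip
$\bullet$ Let $k/K$ be finite, with id\`ele group $\cJ_k$. Let $U_w=k_w^\times$ if $w$ lies above $\Sigma_\infty$, and let $U_w$ be the unit group of $k_w$ otherwise. The Artin map sends $U_w$ onto $I_w$, and we use it to view elements of $H^1(k)$ as characters of $\cJ_k/k^\times$. Put $\cU_k=\prod_wU_w$ and
$$\cV_k=(k^\times\cap\cU_k\cJ_k^p)/k^{\times p}.$$
This is the finite group of classes of elements whose valuations outside $\Sigma_\infty$ are divisible by $p$. By \cite[Lemma 1.1]{MS} and Dirichlet's theorem, $\dim\cV_K=u-1+\delta+d$.

\section{Tools for the proof}

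\subsection{Universal norms}

\subsubsection{Characters with prescribed local behaviour}
The following standard fact underlies the theorem of Gras and Munnier (see \cite[Chapter V]{Gras}).

\begin{lem}\label{lem_ext}
Let $k/K$ be finite, $S$ a finite set of primes of $k$, and $n$ a power of $p$. Put $\cW=\cU_k\prod_{w\in S}k_w^\times$. A continuous homomorphism $\cW\cJ_k^n/\cJ_k^n=\cW/\cW^n\to\Z/n$ extends to a continuous homomorphism $\cJ_k/k^\times\to\Z/n$ if and only if it vanishes on $k^\times\cap\cW\cJ_k^n$.
\end{lem}

\begin{proof}
The condition says that the homomorphism factors through the image of $\cW$ in $\cJ_k/k^\times\cJ_k^n$. This image is open, and $\Z/n$ is an injective $\Z/n$-module.
\end{proof}

Let $P_k$ be the group of continuous homomorphisms $\cU_k\to\F_p$. We evaluate them on $\cV_k$ through the map $\cV_k\to\cU_k/\cU_k^p$. This map is injective, since an element that is everywhere locally a $p$th power is a $p$th power. Lemma \ref{lem_ext} thus gives an exact sequence
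\begin{equation}\label{eq_cft}
0\longrightarrow H^1(G_k^\Sigma)\longrightarrow H^1(k)\longrightarrow P_k\longrightarrow\cV_k^\vee\longrightarrow0.
\end{equation}
For $k\subset k'$, restriction on $H^1$ corresponds to composition with $N_{k'/k}$ on the last two terms.

\subsubsection{The space $R$}
Put $P_L=\varinjlim P_k$, the limit being taken over the layers. For a layer $k$, the $\Gal(k/K)$-module $\cU_k$ is cohomologically trivial. Hence the transition maps are injective and $P_L^G=P_K$. As $L$ has no $\Sigma$-unramified $\Z/p$-extension, \eqref{eq_cft} embeds $H^1(L)$ into $P_L$ as a $G$-submodule.

For a layer $k$, put
$$R_k=\bigcap_{k'}N_{k'/k}\cV_{k'}\subset\cV_k,$$
where $k'$ runs through the layers containing $k$. Since $\cV_k$ is finite, $R_k=N_{k'/k}\cV_{k'}$ for $k'$ large. It follows that $N_{k'/k}R_{k'}=R_k$ for all $k'\supset k$. It also follows from \eqref{eq_cft} that, for $\theta\in P_k$,
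\begin{equation}\label{eq_test}
\theta\in H^1(L)\iff\theta(R_k)=0.
\end{equation}
We write $R=R_K$ and $\rho=\dim R$. The next formula is a form of the known link between relations and norms of units in the tower (see \cite[\S 1.2]{HMR2}, where it is deduced from a theorem of Wingberg). We include a proof.

\begin{propo}\label{prop_rho}
The transgression $H^1(L)^G\to H^2(G)$ is onto, and
$$\rho=d-1+\delta+(u-h^2_G).$$
In particular $h^2_G\leq u-1+\delta+d$.
\end{propo}

\begin{proof}
Consider the exact sequence $H^1(K)\to H^1(L)^G\to H^2(G)\to H^2(K)$. The map from a local Galois group to $G$ factors through $\widehat\Z$, so the image of the last arrow consists of locally trivial classes. Such a class is zero, as one sees by restricting to $K'$ and applying the Brauer--Hasse--Noether theorem. Thus $H^2(G)$ is the cokernel of the first arrow.

By \eqref{eq_test}, $H^1(L)^G=\{\theta\in P_K:\theta(R)=0\}$. By \eqref{eq_cft}, the cokernel is therefore $(\cV_K/R)^\vee$.
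\end{proof}

If $y\in\Qb^\times$ and $\gamma$ fixes $y$ and $\zeta_p$, define $\kappa_y(\gamma)\in\F_p$ by $\gamma(\sqrt[p]y)=\zeta_p^{\kappa_y(\gamma)}\sqrt[p]y$. We regard both $X$ and $R$ as subspaces of $H^1(K')$, the first by restriction and the second by $x\mapsto\kappa_x$. If $\delta=0$ then $X\cap R=0$, because $\Gal(K'/K)$ acts on the two spaces by different characters.

\begin{defn}\label{def_exc}
The pair $(K,\Sigma)$ is \emph{exceptional} if $d$ is odd and $R=X$. The field $K$ is exceptional if $(K,\emptyset)$ is.
\end{defn}

For an exceptional pair we have $\delta=1$, and then $u=h^2_G$ by Proposition \ref{prop_rho}.

\subsection{A criterion for stability}\label{sec_crit}

Fix $\chi\in H^1(K)\setminus X$. Let $T=T(\chi)$ be the set of places $v$ of $K$ such that $\chi(U_v)\neq0$. It is finite and nonempty.

Let $k$ be a layer and $T_k$ the set of its places above $T$. For $w\in T_k$, let $\chi_w\in P_k$ be the $w$-component of $\chi\circ N_{k/K}$. It is nonzero, and $\chi_{gw}(y)=\chi_w(g^{-1}y)$ for $g\in G$. To a function $c:T_k\to\F_p$ we attach
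$$\theta_c=\sum_{w\in T_k}c(w)\chi_w\in P_k.$$
This is compatible with pulling $c$ back to a larger layer. So $c\mapsto\theta_c$ embeds the $G$-module $\cC$ of all such functions, over all layers, into $P_L$. The constants correspond to the multiples of~$\chi$, and these vanish on every $\cV_k$ by \eqref{eq_cft}.

\begin{defn}
A function $c\in\cC$ is \emph{affine of slope} $\psi\in X$ if $c(gw)=c(w)+\psi(g)$ for all $g$ and $w$. We denote by $\cA$ the space of affine functions.
\end{defn}

An affine function of slope $\psi$ is defined on $T_{K_\psi}$, and $\cA/\F_p=(\cC/\F_p)^G$.

\begin{propo}\label{prop_crit}
Let $F/K$ be a cyclic $p$-extension whose subextension of degree $p$ is cut out by $\chi$. Suppose that $I_v$ is trivial in $\Gal(F/K)$ for $v\notin T$; this is automatic if $[F:K]=p$. The following are equivalent.
\begin{itemize}
\item[$(a)$] $F/K$ is $\Sigma$-stable.
\item[$(b)$] Every $c\in\cC$ with $\theta_c\in H^1(L)$ is constant.
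\item[$(c)$] For every nonconstant affine function $c$, of slope $\psi$, one has $\theta_c(R_{K_\psi})\neq0$.
\end{itemize}
\end{propo}

\begin{proof}
Note that $F\cap L=K$, and that $I_v=\Gal(F/K)$ for $v\in T$.

Assume $(a)$, and let $\xi=\theta_c\in H^1(L)$. On each $I_w$ the character $\xi$ is a multiple of $\chi$. So the restriction of $\xi$ to $FL=L_p^\Sigma(F)$ is $\Sigma$-unramified, hence zero. As $FL/L$ is cyclic, $\xi$ is a multiple of $\chi$ and $c$ is constant.

Assume that $(a)$ fails. Since $L_p^\Sigma(F)/K$ is a Galois pro-$p$ extension, it contains a field $M$, Galois over $K$, of degree $p$ over $FL$. The group $A=\Gal(M/L)$ is a central extension of a cyclic group, so it is abelian. For a place $w$ of $L$, the subgroup $I_w\subset A$ meets $\Gal(M/FL)$ trivially. It therefore maps isomorphically onto $\Gal(FL/L)$ if $w$ lies above $T$, and it is trivial otherwise. Fix $w_0$ above $T$ and let $\xi:A\to\F_p$ have kernel $I_{w_0}$. On each of the cyclic groups $I_w$ the character $\xi$ is a multiple of $\chi$. Since $\xi$ comes from a layer, $\xi=\theta_c$ for some $c\in\cC$. We have $c\neq0$ and $c(w_0)=0$, so $(b)$ fails.

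Finally, $\{c\in\cC:\theta_c\in H^1(L)\}/\F_p$ is a discrete $p$-torsion module over the pro-$p$ group $G$. It vanishes if and only if its invariants do. With \eqref{eq_test}, this shows that $(b)$ and $(c)$ are equivalent.
\end{proof}

In particular, stability is decided by the subextension of degree $p$. For class groups this phenomenon goes back to Fukuda \cite{Fu}; see \cite{LOXZ,MY,Gras2} for finite cyclic extensions.

\subsection{Computing $\theta_c$}

Let $0\neq\psi\in X$ and let $s$ be the generator of $\Gal(K_\psi/K)$ with $\psi(s)=1$. For $\eta\in K_\psi^\times$, write $N\eta$ for its norm to $K$ and put
$$D_\psi\eta=\prod_{i=0}^{p-1}(s^{-i}\eta)^i.$$
This is Kolyvagin's derivative operator. It satisfies $(s^{-1}-1)D_\psi=p-N$.

Let $c$ be affine of slope $\psi$. Every $v\in T$ splits in $K_\psi$, since $c(sw)\neq c(w)$. Choose a place $w_v$ of $K_\psi$ above each $v\in T$. Summing over the places $s^iw_v$, we get
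\begin{equation}\label{eq_theta}
\theta_c(\eta)=\sum_{v\in T}\Big(c(w_v)\,\chi_v(N\eta)+\chi_{w_v}(D_\psi\eta)\Big)\qquad(\eta\in\cV_{K_\psi}).
\end{equation}

\begin{lem}\label{lem_vanish}
Let $c$ be affine of slope $\psi\neq0$, and let $\eta\in K_\psi^\times$ represent a class of $\cV_{K_\psi}$. Then $\theta_c(\eta)=0$ in each of the following cases:
\begin{itemize}
\item[$(i)$] $N\eta\in K^{\times p}$;
\item[$(ii)$] $p$ is odd, $\zeta_p\in K$ and $N\eta\in K_\psi^{\times p}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $N\eta=y^p$, with $y\in K$ in case $(i)$ and $y\in K_\psi$ in case $(ii)$. In both cases $Ny=y^p$ and $D_\psi y\in K^\times$; in case $(ii)$ this is because $sy/y\in\mu_p$ and $p$ divides $p(p-1)/2$. By Hilbert's Theorem 90, $\eta=y\cdot s^{-1}(z)/z$ for some $z\in K_\psi^\times$. Hence
$$D_\psi\eta=xz^p,\qquad\text{where } x=D_\psi y/Nz\in K^\times.$$
Since $K_\psi/K$ is unramified, the class of $x$ lies in $\cV_K$. In \eqref{eq_theta}, choose the $w_v$ so that $c(w_v)=0$. Then $\theta_c(\eta)=\sum_{v\in T}\chi_v(x)$, which is zero by \eqref{eq_cft}.
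\end{proof}

\begin{propo}\label{prop_pairing}
There is a bilinear pairing $(\cA/\F_p)\times R\to\F_p$ such that
$$\langle c,N_{E/K}y\rangle=\theta_c(y)\qquad(y\in R_E).$$
An extension $F/K$ as in Proposition \ref{prop_crit} is $\Sigma$-stable if and only if the left kernel of this pairing is zero.
\end{propo}

\begin{proof}
If $c$ has slope $\psi$ and $y\in R_E$, then $\theta_c(y)=\theta_c(N_{E/K_\psi}y)$. This vanishes when $N_{E/K}y$ is trivial in $R$: the claim is obvious if $\psi=0$, and it is Lemma \ref{lem_vanish}$(i)$ otherwise. The norm maps $R_E\to R_{K_\psi}\to R$ are onto. So the pairing is well defined, and the last assertion restates Proposition \ref{prop_crit}.
\end{proof}

\subsection{Adjusting Frobenius elements}

Let $n>1$ be a power of $p$. Fix a primitive $n$th root of unity $\zeta_n$ with $\zeta_n^{n/p}=\zeta_p$. If $\sigma$ fixes $\zeta_n$ and $y\in\Qb^\times$, define $[\sigma,y]\in\Z/n$ by
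$$\sigma(\sqrt[n]y)=\zeta_n^{[\sigma,y]}\sqrt[n]y.$$
It reduces to $\kappa_y(\sigma)$ modulo $p$. We say that $n$ is \emph{special} if $4\mid n$ and $\sqrt{-1}\notin K$. If $n$ is not special, then $K(\mu_n)/K$ is cyclic.

\subsubsection{Attainable forms}

\begin{defn}
A bilinear form $B:X\times R\to\F_p$ is \emph{attained} by $\nu\in\Gal(\Qb/E(\mu_n))$ if $[\nu,x]=0$ for all $x\in K^\times$, and
$$\kappa_{D_\psi\eta}(\nu)=B(\psi,N\eta)\qquad\text{for all } 0\neq\psi\in X \text{ and }\eta\in R_{K_\psi}.$$
It is \emph{attainable} if there is such a $\nu$.
\end{defn}

The attainable forms make up a group under addition. The next lemma uses the classical description of Heisenberg extensions by $p$th roots of derivatives (see for instance \cite{Sh}).

\begin{lem}\label{lem_heis}
Let $\gamma\in\Gal(\Qb/K')$ and $\tau\in\Gal(\Qb/K(\mu_n))$, and let $j$ be an integer with $\gamma\zeta_n=\zeta_n^j$. Then $\nu=\gamma\tau\gamma^{-1}\tau^{-j}$ attains the form
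$$B_{\gamma,\tau,j}(\psi,x)=\psi(\tau)\kappa_x(\gamma)-\psi(\gamma)\kappa_x(\tau)+\binom j2\psi(\tau)\kappa_x(\tau).$$
\end{lem}

\begin{proof}
As $j\equiv1\pmod p$, the element $\nu$ fixes $E(\mu_n)$. For $x\in K^\times$ we have $[\gamma\tau\gamma^{-1},x]=j[\tau,x]$, so $[\nu,x]=0$.

Let $\psi\neq0$, $\eta\in K_\psi^\times$ and $x=N\eta$. For $i\in\F_p$ choose a $p$th root $\alpha_i$ of $s^{-i}\eta$. For $g\in\Gal(\Qb/K')$ write $g\alpha_i=\zeta_p^{b_i(g)}\alpha_{i-\psi(g)}$. Then
$$b_i(gg')=b_i(g')+b_{i-\psi(g')}(g),\qquad\sum_ib_i(g)=\kappa_x(g).$$
The function $\beta=\sum_iib_i$ agrees with $\kappa_{D_\psi\eta}$ on the kernel of $\psi$, and it satisfies
$$\beta(gg')=\beta(g)+\beta(g')+\kappa_x(g)\psi(g').$$
This rule gives
\begin{align*}
\beta(\gamma\tau\gamma^{-1}\tau^{-1})&=\kappa_x(\gamma)\psi(\tau)-\kappa_x(\tau)\psi(\gamma),\\
\beta(\tau^{1-j})&=(1-j)\beta(\tau)+\binom{1-j}2\kappa_x(\tau)\psi(\tau)=\binom j2\kappa_x(\tau)\psi(\tau),
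\end{align*}
and $\beta(\nu)$ is the sum of these two values.
\end{proof}

\subsubsection{Nondegenerate attainable forms}

\begin{lem}\label{lem_lin}
Let $Y_1,Y_2$ be subspaces of a finite-dimensional vector space $Y$, with $\dim Y_1\leq\dim Y_2$. Unless $Y_1=Y_2$ and this space has odd dimension, there is an alternating form on $Y$ whose restriction to $Y_1\times Y_2$ has zero left kernel.
\end{lem}

\begin{proof}
Take a basis $e_1,\dots,e_r$ of $Y_1\cap Y_2$. Complete it by $x_1,\dots,x_a$ to a basis of $Y_1$, and by $y_1,\dots,y_b$ to a basis of $Y_2$; thus $a\leq b$. All these vectors belong to one basis of $Y$. We define the form by listing pairs of basis vectors on which it equals $1$. It equals $-1$ on the reversed pairs and $0$ on all other pairs.

Start with the pairs $(e_{2i-1},e_{2i})$ for $2i\leq r$ and $(x_i,y_i)$ for $i\leq a$. If $r$ is odd, then $b\geq1$. In that case add the pair $(e_r,y_b)$, and if $a=b$ also replace $(x_a,y_a)$ by $(x_a,e_r)$. In the matrix of the restriction to $Y_1\times Y_2$, every row now has exactly one nonzero entry, and these entries lie in distinct columns.
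\end{proof}

\begin{propo}\label{prop_forms}\leavevmode
\begin{itemize}
\item[$(i)$] If $n$ is not special, the restriction to $X\times R$ of every alternating form on $X+R$ is attainable.
\item[$(ii)$] If $n=2$ and $\rho\geq d$, some attainable form has zero left kernel.
\item[$(iii)$] If $n$ is special and $\rho\geq d+2$, some attainable form has zero left kernel.
\end{itemize}
\end{propo}

\begin{proof}
$(i)$ Put $Y=X+R$. The group $\Gal(\Qb/K')$ maps onto $Y^\vee$, and $\Gal(\Qb/K(\mu_n))$ maps onto a subspace of codimension at most one. So the products $\tau\wedge\gamma$ span $\bigwedge^2Y^\vee$. In Lemma \ref{lem_heis} we have $\binom j2\equiv0\pmod p$ if $p$ is odd. If $p=2$ we can choose $j\equiv1\pmod4$, with the same effect. The assertion follows.

$(ii)$ By $(i)$ and Lemma \ref{lem_lin}, we may assume that $X=R$. Let $\tau_1,\dots,\tau_d$ lift a basis of $X^\vee$. Then $\sum_iB_{1,\tau_i,-1}(\psi,x)=\sum_i\psi(\tau_i)\kappa_x(\tau_i)$ is nondegenerate.

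$(iii)$ Let $Z=H^1(\Gal(K(\mu_n)/K))$. It has dimension at most $2$ and contains $\omega=\kappa_{-1}\neq0$. Put $Y=X+R+Z$, and denote images in $Y/\F_2\omega$ by a bar. The group $\Gal(\Qb/K(\sqrt{-1}))$ maps onto $\overline Y^\vee$, and its elements have $j\equiv1\pmod 4$. The group $\Gal(\Qb/K(\mu_n))$ maps onto $(Y/Z)^\vee$, which has codimension at most one in $\overline Y^\vee$. As in $(i)$, every alternating form on $\overline Y$ induces an attainable form.

If $\omega\notin X$, then $X\simeq\overline X$ and $\dim\overline X<\dim\overline R$, so Lemma \ref{lem_lin} concludes.

Suppose that $\omega\in X$. Then $\dim(X+Z)\leq d+1<\rho$. So there is $\tau\in\Gal(\Qb/K(\mu_n))$ that kills $X$ but not $R$. Choose $\gamma$ with $\omega(\gamma)=1$. On $X\times R$ we have
$$B_{\gamma,\tau,j}(\psi,x)=\psi(\gamma)\kappa_x(\tau).$$
Let $R_1\subset R$ be the kernel of $\tau$. Then $\dim\overline{R_1}\geq d>\dim\overline X$. Lemma \ref{lem_lin} gives an alternating form $B'$ on $\overline Y$ with zero left kernel on $\overline X\times\overline{R_1}$. Put $B=B'+B_{\gamma,\tau,j}$. Testing against $R_1$ shows that the left kernel of $B$ lies in $\F_2\omega$. Since $B(\omega,x)=\kappa_x(\tau)$ is not identically zero on $R$, this kernel is zero.
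\end{proof}

\subsubsection{Roots of unity}
We need two more facts. First, for a number field $k$ we have
$$\big(k^\times\cap k(\mu_n)^{\times n}\big)/k^{\times n}\simeq H^1(\Gal(k(\mu_n)/k),\mu_n).$$
This group is trivial unless $4\mid n$ and $\sqrt{-1}\notin k$, and it is always killed by $2$ (see \cite[Chapter IX, \S1]{NSW}). The second fact is the following.

\begin{lem}\label{lem_cyc}
If $u=h^2_G$, and if $n>2$ is not special, then $E\not\subset K(\mu_n)$.
\end{lem}

\begin{proof}
Otherwise $d\leq1$, because $K(\mu_n)/K$ is cyclic. Then $h^2_G\leq d$, so $u=d=1$ and $[K:\Q]\leq2$. If $p=2$, then $K=\Q(\sqrt{-1})$, which has class number one. If $p$ is odd, then $E$ is the compositum of $K$ with the subfield of degree $p$ of $\Q(\mu_{p^2})$, so $E/K$ is ramified above $p$. Both cases are impossible.
\end{proof}

\section{Main result}

Theorems \ref{thmA} and \ref{thmB} will follow from two more precise statements. We keep the notation $G=G_K^\Sigma$ and $u=r_{K,1}+r_{K,2}+\#\Sigma$. The group $G$ may be infinite.

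\begin{thm}\label{thm_exist}
Assume that $u\geq h^2_G$. Let $n>1$ be a power of $p$, let $S$ be a finite set of primes of $K$ disjoint from $\Sigma$, and let $a_\fl\in\Z/n$ be given for $\fl\in S$. If $n$ is special, assume moreover that $u\geq h^2_G+2$ and that $a_\fl$ is even whenever $\fl\mid2$.

Then there are infinitely many extensions $F/K$, with an isomorphism $\Gal(F/K)\simeq\Z/n$, such that:
\begin{itemize}
\item[$(i)$] $F/K$ is $\Sigma$-stable;
\item[$(ii)$] the places of $\Sigma_\infty$ split completely, and each $\fl\in S$ is unramified with Frobenius $a_\fl$;
\item[$(iii)$] exactly one prime ramifies, unless $n>2$ and $(K,\Sigma)$ is exceptional, in which case exactly two do. The ramification is total and tame.
\end{itemize}
\end{thm}

\begin{thm}\label{thm_nec}
Let $F/K$ be a $\Sigma$-stable Galois extension whose Galois group has a quotient of order $p$. Then $u+\delta\geq h^2_G$. If $F/K$ is tamely ramified, then $u\geq h^2_G$.
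\end{thm}

\subsection{Proof of Theorem \ref{thm_exist}}

By Proposition \ref{prop_rho} we have $\rho\geq d-1+\delta$, and $\rho\geq d+2$ if $n$ is special.

\medskip
$\bullet$ \emph{Choice of a form.} We choose a subspace $X_0\subset X$, which cuts out a field $E_0\subset E$, and an attainable form $B$. There are three cases.

\smallskip
\emph{Case 1: $\rho\geq d$, and either $n=2$ or $(K,\Sigma)$ is not exceptional.} Take $X_0=X$. By Proposition \ref{prop_forms} and Lemma \ref{lem_lin}, we can take $B$ with zero left kernel.

\smallskip
In the two remaining cases $u=h^2_G$, and $n>2$ is not special. By Lemma \ref{lem_cyc} there is $g\in\Gal(\Qb/K(\mu_n))$ acting nontrivially on $E$. Take $X_0=\{\psi\in X:\psi(g)=0\}$. It has dimension $d-1$, and $E\not\subset E_0(\mu_n)$.

\smallskip
\emph{Case 2: $\rho=d-1$.} Here $\delta=0$, so $X_0\cap R=0$. By Proposition \ref{prop_forms}$(i)$ and Lemma \ref{lem_lin}, we can take $B$ with zero left kernel on $X_0\times R$.

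\smallskip
\emph{Case 3: $n>2$ and $(K,\Sigma)$ is exceptional.} Here $X_0\subset X=R$ and $\dim X_0$ is even. By Proposition \ref{prop_forms}$(i)$, we can take $B$ nondegenerate on $X_0\times X_0$.

In Case 3 we also choose a prime $\fq_1\nmid p$, outside $S\cup\Sigma$, whose Frobenius in $E(\mu_n)/K$ is the restriction of $g$. It splits completely in $E_0(\mu_n)$. Fix a place $w_1$ of $E_0$ above $\fq_1$, which embeds $E_0$ in $K_{\fq_1}$. Fix also a homomorphism $\epsilon_1:K_{\fq_1}^\times\to\Z/n$ that is onto on the units. An element $x\in R$ is a $p$th power at $\fq_1$ if and only if $\kappa_x(g)=0$. Hence, for $x\in R$,
\begin{equation}\label{eq_q1}
\epsilon_1(x)\equiv0\pmod p\iff x\in X_0.
\end{equation}
In Cases 1 and 2 we put $\epsilon_1=0$.

\medskip
$\bullet$ \emph{Choice of a Frobenius element.} For each $\fl\in S$ fix a prime $\fL$ of $E_0$ above $\fl$. The valuation $v_\fL$ extends $v_\fl$, because $E_0/K$ is unramified. Define $\phi:E_0^\times\to\Z/n$ by
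$$\phi(y)=\epsilon_1(y)+\sum_{\fl\in S}a_\fl v_\fL(y).$$
We claim that $\phi(y)=0$ for $y\in E_0^\times\cap E_0(\mu_n)^{\times n}$. If $n$ is not special, then $y\in E_0^{\times n}$ and this is clear. If $n$ is special, we are in Case 1. Then $n\mid v_\fL(y)$ for $\fl\nmid2$, because $\fL$ is unramified in $E_0(\mu_n)$. For $\fl\mid2$ we have $n\mid 2v_\fL(y)$, and $a_\fl$ is even. The claim follows.

By Kummer theory there is $\sigma_0\in\Gal(\Qb/E_0(\mu_n))$ with $[\sigma_0,y]=-\phi(y)$ for all $y\in E_0^\times$. Let $\nu$ attain $B$, and put $\sigma=\sigma_0\nu$. For $0\neq\psi\in X_0$ and $\eta\in R_{K_\psi}$, the valuations $v_\fL(D_\psi\eta)$ are divisible by $p$, since $S\cap\Sigma=\emptyset$. Thus $\sigma$ fixes $E_0(\mu_n)$ and satisfies
\begin{align}
[\sigma,x]+\phi(x)&=0&&(x\in K^\times),\label{eq_s1}\\
\kappa_{D_\psi\eta}(\sigma)+\epsilon_1(D_\psi\eta)&\equiv B(\psi,N\eta)\pmod p&&(0\neq\psi\in X_0,\ \eta\in R_{K_\psi}).\label{eq_s2}
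\end{align}

In Case 2 we also arrange that $\sigma$ acts nontrivially on $E$. Put $\Omega_0=E_0\big(\mu_n,\sqrt[n]{E_0^\times}\big)$. Since $\zeta_p\notin E_0$, some element of $\Gal(\Omega_0/E_0)$ acts on the abelian pro-$p$ group $\Gal(\Omega_0/E_0(\mu_n))$ as multiplication by an integer $j\not\equiv1\pmod p$. So the maximal abelian subextension of $\Omega_0/E_0$ is $E_0(\mu_n)$, and $E\not\subset\Omega_0$. If necessary, we multiply $\sigma$ by an element that fixes $\Omega_0$ but not $E$. This does not affect \eqref{eq_s1} and \eqref{eq_s2}.

\medskip
$\bullet$ \emph{Construction of $F$.} Put $\cW=\cU_K\prod_{\fl\in S}K_\fl^\times$ and $W=K^\times\cap\cW\cJ_K^n$. The group $W/K^{\times n}$ is finite. Let $\Omega/K$ be a finite Galois extension containing $E(\mu_n)$, the $n$th roots of the elements of $W$, and the $p$th roots of the elements of $\cV_{E_0}$.

By Chebotarev's theorem there are infinitely many primes $\fq\nmid p$ of $K$, outside $S\cup\Sigma$, different from $\fq_1$ and unramified in $\Omega$, that lie below a prime $\fQ$ of $\Omega$ with Frobenius $\sigma|_\Omega$. Fix one of them. It splits completely in $E_0(\mu_n)$, and $\fQ$ embeds this field in $K_\fq$. Let $\epsilon:K_\fq^\times\to\Z/n$ be a homomorphism given on the units by
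$$y^{(N\fq-1)/n}\equiv\zeta_n^{\epsilon(y)}\pmod\fQ.$$
It is onto on the units. By the definition of the Frobenius, $\epsilon(x)=[\sigma,x]$ for $x\in W$, and $\epsilon(y)\equiv\kappa_y(\sigma)\pmod p$ for $y\in\cV_{E_0}$.

Consider the homomorphism $\epsilon+\epsilon_1+\sum_{\fl\in S}a_\fl v_\fl$ from $\cJ_K$ to $\Z/n$, each term being applied to the corresponding component of an id\`ele. It vanishes on $W$ by \eqref{eq_s1}. By Lemma \ref{lem_ext}, its restriction to $\cW$ extends to a character $\widetilde\chi:\cJ_K/K^\times\to\Z/n$. Let $F$ be the field cut out by $\widetilde\chi$. It satisfies $(ii)$ and $(iii)$. The set of ramified primes is $T=\{\fq\}$ in Cases 1 and 2, and $T=\{\fq,\fq_1\}$ in Case 3. Distinct primes $\fq$ give distinct fields.

\medskip
$\bullet$ \emph{Stability.} Let $\chi$ be the reduction of $\widetilde\chi$ modulo $p$, so that $T=T(\chi)$. We check condition $(c)$ of Proposition \ref{prop_crit}. Let $c$ be a nonconstant affine function, of slope $\psi$. The primes of $T$ split in $K_\psi$, so $\psi\in X_0$ in all three cases. Let $w$ be the place of $K_\psi$ below $\fQ$. Subtracting a constant from $c$, we may assume that $c(w)=0$.

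If $\psi=0$, then $c$ is a nonconstant function on $T$. So we are in Case 3, and $\theta_c$ is a nonzero multiple of $\chi_{\fq_1}$. It does not vanish on $R$, by \eqref{eq_q1}.

If $\psi\neq0$, choose $x\in R$ with $B(\psi,x)\neq0$. In Case 3 take $x\in X_0$, so that $\chi_{\fq_1}(x)=0$ by \eqref{eq_q1}. Write $x=N\eta$ with $\eta\in R_{K_\psi}$. Apply \eqref{eq_theta} with the place $w$ and, in Case 3, the place below $w_1$. The terms containing $N\eta$ vanish, and \eqref{eq_s2} gives
$$\theta_c(\eta)\equiv\epsilon(D_\psi\eta)+\epsilon_1(D_\psi\eta)\equiv B(\psi,x)\not\equiv0\pmod p.$$
Hence $F/K$ is $\Sigma$-stable. \qed

\subsection{Proof of Theorem \ref{thm_nec}}\label{sec_nec}

We first reduce to degree $p$.

\begin{lem}\label{lem_sub}
An extension $F/K$ as in Theorem \ref{thm_nec} contains a $\Sigma$-stable $\Z/p$-extension of~$K$.
\end{lem}

\begin{proof}
Since $F\cap L=K$, no nonzero character $\Gal(F/K)\to\F_p$ lies in $X$. Choose such a character $\chi$ with $T=T(\chi)$ as small as possible. We check condition $(b)$ of Proposition \ref{prop_crit} for the field that it cuts out.

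Let $\xi=\theta_c\in H^1(L)$. The restriction of $\xi$ to $FL=L_p^\Sigma(F)$ is $\Sigma$-unramified, hence zero. So $\xi$ comes from a character $\chi'$ of $\Gal(FL/L)\simeq\Gal(F/K)$. Then $c$ is $G$-invariant, that is, it is a function on $T$. For $v\in T$, the character $\chi'-c(v)\chi$ vanishes on $U_v$, and also on $U_{v'}$ for all $v'\notin T$. By minimality it is zero. Hence $c$ is constant.
\end{proof}

We may now assume that $F/K$ is cut out by a character $\chi\in H^1(K)\setminus X$. Let $t=\#T$. For $v\in T$, let $\varphi_v\in\Gal(E/K)$ be the Frobenius, which is trivial if $v\in\Sigma_\infty$. Let $t_0\leq t$ be the dimension of the span of the $\varphi_v$.

An element $\psi\in X$ is the slope of an affine function exactly when it kills every $\varphi_v$. The values of that function at one place above each $v\in T$ are then arbitrary. So $\dim\cA=t+d-t_0$, and Proposition \ref{prop_pairing} gives $\rho\geq d-1+t-t_0$. By Proposition \ref{prop_rho}, this reads
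$$u+\delta-h^2_G\geq t-t_0\geq0.$$

It remains to see that $t_0<t$ when $\delta=1$ and $F/K$ is tamely ramified. This is clear if $T$ meets $\Sigma_\infty$. Otherwise $T$ is the set of ramified primes, and none of them divides $p$. Write $F=K(\sqrt[p]b)$. Then $(b)=\mathfrak a^p\prod_{\fq\in T}\fq^{n_\fq}$ with $p\nmid n_\fq$. Artin reciprocity in $E/K$ gives the nontrivial relation $\sum_{\fq\in T}n_\fq\varphi_\fq=0$. \qed

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec_AB}

Take $\Sigma=\emptyset$. Theorem \ref{thmB} follows from Theorem \ref{thm_nec} and from Theorem \ref{thm_exist} with $n=p$, which is never special.

In Theorem \ref{thmA} we may assume that $m\geq1$. If $p$ is odd, apply Theorem \ref{thm_exist} with $n=p^m$ and all $a_\fl=1$. If $p=2$, apply it $m$ times in succession, with $n=2$ and all $a_\fl=1$. The hypothesis persists, since each step preserves $G$ and doubles $u$.

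In both cases $F/K$ is stable of degree $p^m$ and satisfies $(iii)$, and every $\fl\in S$ is inert in $F$. The isomorphism $G_F\to G$ sends a Frobenius above $\fl$ to the $p^m$th power of a Frobenius of $\fl$, which is trivial. This proves $(i)$ and $(ii)$.

For $(iv)$, let $\fl\in S$ have residue degree $p^m$ in $L_p(K)$. If $L_p(F')=L_p^S(F')$, then every prime of $F'$ above $\fl$ splits completely in $F'L_p(K)$. Its residue degree over $K$ is therefore divisible by $p^m$. Summing the local degrees, we get $p^m\mid[F':K]$. \qed

\subsection{Proof of Corollary \ref{corC}}

The field $M=\Q(\sqrt2,\sqrt5,\sqrt{17})$ is real and unramified over $K$, with group $(\Z/2)^2$. We check that its class number is odd, using Chevalley's ambiguous class number formula.

Put $k=\Q(\sqrt2,\sqrt5)$. The field $\Q(\sqrt2)$ has class number one, and only the prime $(5)$ ramifies in $k/\Q(\sqrt2)$. So the class number of $k$ is odd. Exactly two places ramify in $M/k$, namely the primes above $17$. They have degree two over $\Q(\sqrt2)$. The element
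$$\eta=(3+\sqrt2+\sqrt5+\sqrt{10})/2$$
has trace $3+\sqrt2$ and norm $-1-\sqrt2$ over $\Q(\sqrt2)$, so it is a unit. Modulo the primes above $17$ we have $\sqrt2\equiv\pm6$, and this norm becomes $10$ or $5$. Neither is a square in $\F_{17}$. Hence $\eta$ is not a square in the residue fields, and it is not a norm from $M$. The number of ambiguous classes of $M/k$ is therefore odd, and so is the class number of $M$. Thus $M=L_2(K)$.

Let $F$ be as in the statement. The choice of $S$ excludes $F=K$. If $F/K$ is quadratic and $F\subset M$, then $G_F$ has order $2$, which is excluded as well. Otherwise $G_F\to G$ is a surjection between groups of order $4$, so $F/K$ is stable. This contradicts Theorem \ref{thmB}, since $r_{K,1}+r_{K,2}=2<3$. \qed

\subsection{Proof of Corollary \ref{corD}}

Let $\Sigma\subset S$ consist of $h^1_G+1$ primes that split completely in $L_p(K)$. Then $L_p^\Sigma(K)=L_p(K)$. Proposition \ref{prop_rho}, applied to the empty set, gives $h^2_G\leq r_{K,1}+r_{K,2}+h^1_G$. So $u>h^2_G$, and $(K,\Sigma)$ is not exceptional.

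As in \S\ref{sec_AB}, Theorem \ref{thm_exist} gives a tamely ramified $\Sigma$-stable extension $F/K$ of degree $p^m$ in which the primes of $S\setminus\Sigma$ are inert. For odd $p$ it is cyclic and ramified at no more than one prime. All the primes above $S$ split completely in $L_p^\Sigma(F)=FL_p(K)$, so this field is $L_p^S(F)$. \qed

\section{Remarks}

In this section $\Sigma=\emptyset$.

\subsection{On exceptional fields}\label{sec_exc}

We do not know whether exceptional fields exist for odd $p$. If they do, the second prime in Theorem \ref{thmA} cannot be avoided.

\begin{propo}
Let $p$ be odd and let $K$ be exceptional. Then every nontrivial tamely ramified stable Galois $p$-extension of $K$ is ramified at two or more primes.
\end{propo}

\begin{proof}
By Lemma \ref{lem_sub}, it is enough to rule out a tamely ramified stable $\Z/p$-extension with $t=1$. By \S\ref{sec_nec} we would have $t_0=0$, so the slope would identify $\cA/\F_p$ with $X=R$. The pairing of Proposition \ref{prop_pairing} is then a bilinear form on $X$. It is alternating by Lemma \ref{lem_vanish}$(ii)$. As $d$ is odd it is degenerate, which contradicts stability.
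\end{proof}

\subsection{On the prime $2$}\label{sec_two}

The parity condition in Theorem \ref{thm_exist} cannot simply be dropped: by Wang \cite{W}, the prime $2$ is inert in no cyclic extension of $\Q$ of degree $8$. Nevertheless, the number of ramified primes can be bounded independently of $m$.

\begin{propo}
Let $p=2$, and let $K$, $S$ and $m\geq1$ be as in Theorem \ref{thmA}. Put $m'=m$ if $\sqrt{-1}\in K$ or if $S$ contains no prime above $2$, and put $m'=m+1$ otherwise. Then properties $(i)$ and $(ii)$ of Theorem \ref{thmA} hold for a tamely ramified extension $F/K$ of degree at most $2^{m'}$, ramified at no more than three primes. If $r_{K,1}+r_{K,2}\geq h^2_G+2$, one can take $F/K$ cyclic and ramified at one prime.
\end{propo}

\begin{proof}
For the last assertion, apply Theorem \ref{thm_exist} with $n=2^{m'}$ and $a_\fl=2^{m'-m}$. The primes of $S$ then have residue degree $2^m$ in $F$, and we conclude as in \S\ref{sec_AB}.

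The first assertion follows from Theorem \ref{thmA} if $m\leq3$. Otherwise, make two quadratic steps as in \S\ref{sec_AB}. They replace $m$ by $m-2$, and $u$ by $4u\geq h^2_G+2$. Then apply the last assertion.
\end{proof}

\subsection{On base changes of degree prime to $p$}

Theorem \ref{thmB} does not exclude stable extensions of degree prime to $p$. These are detected by the class group.

\begin{lem}\label{lem_primeto}
Let $K_1/K$ have degree prime to $p$, and suppose that the class groups of $K_1$ and $K$ have the same $p$-rank. Then $K_1/K$ is stable.
\end{lem}

\begin{proof}
We have $\Gal(K_1L/K_1)=G$. If $K_1/K$ is not stable, there is a nonzero unramified character $\xi_1\in H^1(K_1L)^G$. By Proposition \ref{prop_rho}, some $\xi\in H^1(L)^G\subset P_K$ has the same transgression in $H^2(G)$. Then $\xi|_{K_1L}-\xi_1$ comes from an element of $H^1(K_1)$. As $\xi_1$ and $K_1L/K_1$ are unramified, the image of this element in $P_{K_1}$ is $\xi\circ N_{K_1/K}$.

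By \eqref{eq_cft}, $\xi$ vanishes on $N_{K_1/K}\cV_{K_1}$, which is $\cV_K$ because the degree is prime to $p$. So $\xi$ comes from $H^1(K)$, and the common transgression is zero. Hence $\xi_1$ comes from a character of $K_1$. This character is unramified and does not factor through $G$, which contradicts the assumption on the $p$-ranks.
\end{proof}

We use the following case of a theorem of Bhargava, Shankar and Wang \cite[Theorem 6]{BSW}; nothing else in this paper depends on it. Consider the extensions of $K$ in which the archimedean places split completely and the primes above $6$ are unramified, ordered by discriminant. Among the quadratic ones, the average order of the $3$-torsion of the relative class group is $1+3^{-u}$. Among the non-Galois cubic ones, the average order of its $2$-torsion is $1+4^{-u}$.

\begin{thm}
Let $p\in\{2,3\}$, and put $c_2=9$ and $c_3=4$. Let $K$ be any number field such that $G=G_K$ is finite, and let $S$ be any finite set of primes of $K$. Then properties $(i)$ and $(ii)$ of Theorem \ref{thmA} hold for a tamely ramified extension $F/K$ of degree dividing $c_p\,p^{e_G}$.
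\end{thm}

\begin{proof}
We may assume that $G\neq1$. Both averages above are less than $2$, so some extension in the relevant family has relative class number prime to $p$. It is tamely ramified, and it is stable by Lemma \ref{lem_primeto}. Doing this twice, we get a tamely ramified stable extension $K_2/K$ of degree $c_p$, where $K_2$ has $c_pu$ archimedean places. By Theorem \ref{thmA} applied to $K_2$, it is enough to show that $h^2_G\leq c_pu$.

The Golod--Shafarevich inequality \cite[Chapter III, \S9]{NSW} and Proposition \ref{prop_rho} give
$$d^2/4<h^2_G\leq u-1+\delta+d.$$
Hence $d<2+2\sqrt{u+\delta}$. If $u\geq2$, then $d\leq3u$ and $h^2_G\leq4u$. If $u=1$ and $p=2$, then $h^2_G\leq5$. If $u=1$ and $p=3$, then $\delta=0$, because $\Q(\zeta_3)$ has class number one; so $h^2_G\leq3$.
\end{proof}

Two questions are not settled here. For $p\geq5$, we do not know whether every number field with a finite $p$-tower has a nontrivial stable extension. For odd $p$, we do not know whether the conclusion of \cite[Theorem 1]{MS} can always be reached with a non-Galois extension $F/K$ when $r_{K,1}+r_{K,2}<h^2_G$. By Theorem \ref{thmB}, such an $F$ cannot be a tower of tamely ramified stable $\Z/p$-extensions.

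\end{document}
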